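\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Curvature Sum Rules and the Thresholds of Thermodynamical Capacities}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

Liu, L\"u, Luo and Shao conjectured that in any thermodynamical system the zeros and poles of the capacities, collected over all ensembles, coincide with the curvature singularities of the thermodynamical metrics. We settle this conjecture for their full family of potential and generalized Ruppeiner metrics. Using two exact sum rules for the Ricci scalars, we prove it for smooth systems with any number $n\ge2$ of conjugate pairs, and for thresholds of any order, except at points obeying an explicit overdetermined algebraic condition. It follows that the correspondence is exact for generic systems, for asymptotically flat black holes with positive $TS$, $\Omega_iJ_i$ and $\Phi_iQ_i$, and for Kerr-AdS black holes in all dimensions with any number of independent angular momenta. The exception cannot be dropped. For every $n\ge2$ we construct a system whose specific heat has a simple pole at which all the Ricci scalars stay bounded. For analytic systems with $n=2$ we classify the threshold curves with this property.

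\newpage

\section{Introduction}

The local stability of a black hole depends on the ensemble in which it is placed. The specific heat of a charged or rotating black hole diverges along the Davies curve \cite{davies} if the charge and angular momentum are held fixed, and in general along a different curve if their conjugates are held fixed. In anti-de Sitter (AdS) spacetime such curves delimit the small and large black hole phases \cite{cejm}. With $n$ pairs of conjugate variables there are $n2^{n-1}$ capacities, namely specific heats, capacitances and moments of inertia. We refer to their zeros and poles as thresholds.

Thermodynamical geometry seeks to recognize thresholds as singularities of a curvature. The classical metrics are those of Weinhold \cite{wein} and Ruppeiner \cite{rupp}, the Hessians of the energy and of the entropy, which are conformally related \cite{sni}. Liu, L\"u, Luo and Shao \cite{llls} added the Hessians of all Legendre transforms of the energy, and the generalized Ruppeiner metrics conformal to them. They computed Ricci scalars for the Reissner-Nordstr\"om-AdS and Kerr-Newman-AdS black holes, four special families of Kerr-AdS black holes, and the black ring. In each case the singularities, taken together, were exactly the thresholds. They conjectured that this holds for every thermodynamical system, and asked what principle lies behind it.

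General arguments have since been put forward. For $n=2$, Bravetti and Nettel \cite{bn} expanded the curvature of the free-energy metric in poles at the Davies curve. Mansoori, Mirza and Fazel \cite{mm,mmf,ntg} expressed the denominators of Ricci scalars through capacities for any $n$. Recently Xia and Xu \cite{xx} described the degeneration of the metric of an ensemble in terms of two complementary Jacobians. These results locate the possible singularities, but they do not exclude a cancellation by the numerator. Such cancellations occur in the simplest black holes. The Weinhold metric of a singly spinning Myers-Perry black hole is flat \cite{ap,abp}, although in six or more dimensions it degenerates at non-zero temperature. The black ring has a threshold which no potential metric detects, and which was found in \cite{llls} only in the Ruppeiner curvature. The conjecture must therefore be read as a statement about the whole family of metrics, and the question is whether all the numerators can cancel at once.

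In this paper we answer this question by studying differences of Ricci scalars. The closest earlier work is that of Santoro and Preston \cite{sp} and of Dolan \cite{dolan}, who related the Weinhold and Ruppeiner curvatures through the conformal transformation law. In particular, Dolan expressed their difference through the entropy derivative of the Hessian determinant. Applying this relation to all $2n$ variables gives two sum rules. We show from them that a threshold can escape every metric only if a scaling condition of codimension greater than $n$ holds there. No assumption is made on the order of the threshold or on the rank of the degenerate metric. The condition involves only first derivatives of the equations of state, so the correspondence can be proved for large classes of black holes without computing a curvature. We also show that the condition can be met, and that the unrestricted conjecture is false.

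Section 2 fixes the definitions and derives the sum rules. Section 3 proves the general correspondence. We apply it to asymptotically flat black holes in section 4, and to general Kerr-AdS black holes in section 5. Section 6 gives the counterexamples and their classification for $n=2$, and section 7 contains our conclusions. The classification is proved in appendix A.

\section{General properties of thermodynamical curvatures}

We write the first law as
\begin{equation}
dM=\sum_{i=1}^n\mu_i\,dN_i\,,\qquad n\ge2\,,
\end{equation}
where $(T,S)$ is one of the pairs $(\mu_i,N_i)$. The state space is a smooth $n$-dimensional manifold immersed in the space of the $2n$ variables $(\mu_i,N_i)$. We consider only states at which none of these variables vanishes, since they will appear as conformal factors.

There are $2^n$ potentials $U$, obtained by subtracting some of the products $\mu_iN_i$ from $M$. For each of them
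\begin{equation}
dU=\sum_i p_i\,dx^i\,,\qquad g=\sum_i dp_i\,dx^i\,,
\end{equation}
where $(x^i,p_i)=(\mu_i,-N_i)$ for a transformed pair and $(N_i,\mu_i)$ otherwise. Wherever the natural variables $x^i$ are coordinates, the metric $g$ is the Hessian $U_{ij}$. The conjugate potential $\bar U=U-\sum_ip_ix^i$ has metric $-g$, and its natural variables are the $p_i$, up to signs. The generalized Ruppeiner metrics of $U$ and $\bar U$ are $-g/z$, where $z$ is any of the $x^i$ or $p_i$ \cite{llls}. The overall sign is immaterial, and we denote the Ricci scalars of $g$ and $g/z$ by $R$ and $R_z$.

Let $\Delta_U$ be the Jacobian of the $x^i$ with respect to a chart of the state space. Then $\det g=\pm\Delta_U\Delta_{\bar U}$, as noted in \cite{dolan,xx}. Up to non-vanishing factors, the capacities are the ratios of the Jacobians of two adjacent potentials, that is, potentials differing by the transformation of one pair.

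By the first law, each tangent plane of the state space is Lagrangian for $\sum_i d\mu_i\wedge dN_i=\sum_i dp_i\wedge dx^i$. A Lagrangian plane is transverse to at least one of the $2^n$ coordinate Lagrangian planes \cite{arnold}, so at each state some Jacobian is non-zero. If another one vanishes, there are two adjacent potentials of which exactly one has vanishing Jacobian. Thus some capacity has a zero or a pole precisely when some $\Delta_U$ vanishes. We call such a state a {\it threshold}, whether or not the capacity changes sign, and we call the other states {\it regular}.

We assume that regular states are dense. For a connected analytic system this says only that no capacity is identically zero or infinite. A state is a {\it curvature singularity} if, for some potential, $R$ or one of the $R_z$ is unbounded on the regular states in every neighbourhood of it. All metrics are non-degenerate at a regular state, so every curvature singularity is a threshold. A threshold which is not a curvature singularity will be called {\it hidden}. The conjecture states that there are no hidden thresholds.

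\head{The sum rules:}

The transformation law of the Ricci scalar under $g\to g/z$ gives
\begin{equation}
K(z)\equiv\frac{R_z-zR}{n-1}=\Box z-\kappa\,\frac{|\nabla z|^2}{z}\,,
\qquad \kappa=\frac{n+2}{4}\,,\label{K}
\end{equation}
where $\Box$ and $|\nabla z|^2$ refer to $g$, whatever its signature. In the coordinates $x^i$ the Christoffel symbols are $\Gamma^k_{ij}=\frac12U^{kl}U_{ijl}$, with $U^{kl}$ the inverse Hessian. Hence
\begin{equation}
\Box p_k=\partial_k\theta\,,\qquad \Box x^k=-U^{kl}\partial_l\theta\,,\qquad
\theta\equiv\tfrac12\log|\det U_{ij}|=\tfrac12\log\Big|\frac{\Delta_{\bar U}}{\Delta_U}\Big|\,.
\end{equation}
Since $dp_k=U_{kl}dx^l$, we obtain two identities between one-forms,
\begin{align}
\sum_iK(p_i)\,dx^i&=d\theta-\kappa\sum_i\frac{|\nabla p_i|^2}{p_i}\,dx^i\,,\label{s1}\\
\sum_iK(x^i)\,dp_i&=-d\theta-\kappa\sum_i\frac{|\nabla x^i|^2}{x^i}\,dp_i\,.\label{s2}
\end{align}
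They hold at all regular states and can be evaluated in any chart. For $U=M$, the $dS$ component of (\ref{s1}) is Dolan's relation \cite{dolan}.

\section{Thresholds and curvature singularities}

Our main result is the following.

\medskip
\noindent{\it Let $P$ be a hidden threshold. Then:

\smallskip
\noindent{\rm (i)} For every potential $U$, $\Delta_U(P)=0$ if and only if $\Delta_{\bar U}(P)=0$.

\smallskip
\noindent{\rm (ii)} There are a potential with variables $(x^i,p_i)$, a non-empty set of indices $I$, and non-zero numbers $\xi_i$, such that the two displacements
\begin{equation}
\delta x^i=x^i\quad(i\in I)\,,\qquad\qquad \delta'p_i=\xi_i\,p_i\quad(i\in I)\,,\label{exc1}
\end{equation}
each leaving all the rest of the $2n$ variables fixed, are tangent to the state space at $P$, and
\begin{equation}
\sum_{i\in I}\xi_i^2\,p_ix^i=0\,.\label{exc2}
\end{equation}}

Because the tangent plane is Lagrangian, tangency of the first displacement is equivalent to a partial Gibbs-Duhem relation, $\sum_{i\in I}x^idp_i=0$ at $P$. We prove the two parts in turn.

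\head{Conjugate Jacobians:}

Suppose that $\Delta_U(P)\ne0$. The $x^i$ are then coordinates near $P$, and $D=\det U_{ij}$ is smooth. If $R$ and the $R_{p_i}$ are bounded near $P$, (\ref{s1}) shows that $d\theta$ is bounded. Thus $|dD|\le C|D|$ at the regular states, and by density in a whole neighbourhood of $P$. If $D(P)$ were zero, Gronwall's inequality along the rays from $P$ would give $D\equiv0$ near $P$, contradicting the density of regular states. Hence $\Delta_{\bar U}(P)\ne0$. Exchanging $U$ and $\bar U$ proves (i).

When $\Delta_U\neq0$ and $\Delta_{\bar U}=0$, the sum rule also fixes the strength of the singularity. If $D$ equals $\zeta^k$ times a non-vanishing smooth function, with $d\zeta\neq0$, then
\begin{equation}
\lim_{\zeta\to0}\ \zeta\,\big(R_{p_i}-p_iR\big)=\frac{(n-1)k}{2}\,\frac{\partial\zeta}{\partial x^i}\,.\label{res}
\end{equation}
Whatever cancellations occur in the individual scalars, these differences have a simple pole whose residue measures the order $k$ of the threshold.

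Part (i) already covers the limit of local stability. Suppose that $M$ is a smooth function of the $N_i$ whose Hessian is positive semi-definite at a threshold $P$. The Jacobians are its principal minors, and if one of them vanishes then so does the determinant. Therefore the Weinhold metric $g$, or one of the $n$ metrics $g/\mu_i$, has a curvature singularity at $P$.

\head{The scaling condition:}

To prove (ii), choose adjacent potentials $V$ and $U$ with $\Delta_V(P)\ne0$ and $\Delta_U(P)=0$. Let $(x^i,p_i)$ now be the variables of $V$, ordered so that $U=V-p_1x^1$. We use the $x^i$ as coordinates and write
\begin{equation}
(V_{ij})=\begin{pmatrix}A&m^{T}\\ m&B\end{pmatrix},
\end{equation}
where $A=V_{11}$, and $m$ and $B$ carry indices $a,b=2,\dots,n$. The variables of $U$ are $(X^1,Y_1)=(p_1,-x^1)$ and $(X^a,Y_a)=(x^a,p_a)$. For this potential
\begin{equation}
g=-A\,(dx^1)^2+B_{ab}\,dx^adx^b\,,\qquad\theta=\tfrac12\log\Big|\frac{\det B}{A}\Big|\,.\label{block}
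\end{equation}

We have $A(P)=0$, and part (i) gives $\det B=0$ and $\det V_{ij}\neq0$ at $P$. A null vector of $B$ orthogonal to $m$ would be a null vector of $V_{ij}$. So the kernel of $B(P)$ is spanned by a single unit vector $w$, and $m\cdot w\ne0$. Near $P$ the matrix $B$ has a simple eigenvalue $\beta$ with $\beta(P)=0$ and a smooth unit eigenvector $w$, and
\begin{equation}
B^{-1}=\frac{ww^T}{\beta}+O(1)\,,\qquad \theta=\tfrac12\log|\beta/A|+\hbox{smooth}\,.
\end{equation}

The vectors $m$ and $w$ have their non-zero components in the same places at $P$. To see this, transform the pairs $1$ and $a$ in $V$. The resulting Jacobian is $AB_{aa}-m_a^2$, which equals $-m_a^2$ at $P$. The conjugate Jacobian is the cofactor of $B_{aa}$ in $B$, which at $P$ is a non-zero multiple of $w_a^2$. By (i) the two vanish together. Let $I$ consist of $1$ and the indices $a$ with $w_a(P)\ne0$.

From (\ref{block}) we read off
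\begin{align}
|\nabla x^1|^2&=-1/A\,,& |\nabla p_a|^2&=B_{aa}-m_a^2/A\,,\nonumber\\
|\nabla x^a|^2&=(B^{-1})_{aa}\,,& |\nabla p_1|^2&=m^TB^{-1}m-A\,.
\end{align}
We insert these in the two sum rules for $U$, whose left-hand sides are bounded because $P$ is hidden. Using $dp_1=A\,dx^1+m_a\,dx^a$, we find
\begin{equation}
d\theta=\frac{\kappa}{A}\,\alpha+O(1)\,,\qquad d\theta=-\frac{\kappa}{\beta}\,\gamma+O(1)\,,\label{two}
\end{equation}
with the smooth one-forms
\begin{equation}
\alpha=\sum_a\Big(\frac{m_a}{x^1}-\frac{m_a^2}{p_a}\Big)dx^a\,,\qquad
\gamma=\sum_a\frac{w_a^2}{x^a}\,dp_a-\frac{(m\cdot w)^2}{p_1}\,dx^1\,.
\end{equation}
In particular $\alpha/A+\gamma/\beta$ is bounded. Evaluate it on $\partial_1$, for which $\alpha(\partial_1)=0$, and on $w=w_a\partial_a$, for which $dp_a(w)=\beta w_a$ and hence $\gamma(w)=O(\beta)$. This gives
\begin{equation}
\gamma(\partial_1)=0\,,\qquad\alpha(w)=0\qquad\hbox{at }P\,.\label{orth}
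\end{equation}

Next we show that at least one of $\alpha$ and $\gamma$ vanishes at $P$. Suppose that neither does. Since $\alpha/A+\gamma/\beta$ is bounded, $|A|$ and $|\beta|$ are bounded by constant multiples of each other near $P$. So $\theta$ is smooth and bounded on the set $A\neq0$. On the other hand, (\ref{two}) gives $|\partial_a\theta|\ge c/|A|$ on this set, for some index $a$ and some $c>0$.

Start at a regular state $P'$ close to $P$, and move along the $x^a$ direction for a small fixed distance $\ell$. As long as $A\ne0$, $\theta$ is monotonic and changes by at least $c\int dt/|A|$. Let $L$ be a Lipschitz constant for $A$. If $A$ reaches zero on the segment, the integral diverges. If it does not, the integral is at least $L^{-1}\log(1+L\ell/|A(P')|)$, which diverges as $P'\to P$. Both contradict the boundedness of $\theta$.

It remains to interpret these facts. At $P$ define
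\begin{equation}
\xi_1=\frac1{x^1}\,,\quad \xi_a=\frac{m_a}{p_a}\,,\qquad
\chi_1=\frac{m\cdot w}{p_1}\,,\quad\chi_a=\frac{w_a}{x^a}\,,\qquad e_i=X^iY_i\,.
\end{equation}
Both $\xi_i$ and $\chi_i$ are non-zero exactly for $i\in I$, and $\sum_ie_i\xi_i\chi_i=0$. The tangent vector $w$ is the displacement $\delta X^i=\chi_iX^i$ at fixed $Y$. The tangent vector $\partial_1$ is the displacement $\delta Y_i=\xi_iY_i$ at fixed $X$. Since $\sum_aw_a\,dp_a=(m\cdot w)\,dx^1$ at $P$, we have there
\begin{equation}
\alpha=\sum_ap_a\xi_a(\xi_1-\xi_a)\,dx^a\,,\qquad
\gamma=\sum_ax^a\chi_a(\chi_a-\chi_1)\,dp_a\,,
\end{equation}
and (\ref{orth}) becomes
\begin{equation}
\sum_{i\in I}e_i\,\xi_i\,\chi_i^2=0\,,\qquad\sum_{i\in I}e_i\,\chi_i\,\xi_i^2=0\,.\label{cubic}
\end{equation}
The $dp_a$ are independent, because $\det V_{ij}\ne0$. If $\gamma(P)=0$, the $\chi_i$ with $i\in I$ are therefore all equal, and the second equation in (\ref{cubic}) gives (ii) for the potential $U$. If $\alpha(P)=0$, the $\xi_i$ with $i\in I$ are all equal, and the first equation gives (ii) for $\bar U$, with $\chi_i$ in the role of $\xi_i$. This completes the proof.

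\head{Generic systems:}

Condition (ii) is overdetermined. Fix the values of the $2n$ variables, the potential and the set $I$. The Lagrangian planes containing the first vector in (\ref{exc1}) form a copy of the Lagrangian Grassmannian for $n-1$ pairs, which is connected and has codimension $n$. On this set, containing a non-zero vector with $\delta x=0$ is a non-trivial algebraic condition, since the plane $\delta p=0$ violates it. Thus (ii) confines the 2-jet of $M(N)$ to a semi-algebraic set of codimension at least $n+1$.

Such a set is a finite union of submanifolds. By Thom's theorem \cite{gg}, the smooth functions whose jets are transverse to finitely many given submanifolds form a residual set, and in codimension greater than $n$ transversality means avoidance. The same theorem makes regular states dense. Hence {\it for a generic fundamental equation the thresholds and the curvature singularities coincide}.

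\section{Asymptotically flat black holes}

Consider a family of asymptotically flat black holes in $d\ge4$ dimensions, satisfying the assumptions of section 2, with first law
\begin{equation}
dM=TdS+\sum_i\Omega_i\,dJ_i+\sum_i\Phi_i\,dQ_i\,.
\end{equation}
In Einstein gravity, Einstein-Maxwell theory, or ungauged supergravity at fixed moduli, a rescaling of lengths maps solutions to solutions. We take the family to be closed under this rescaling. The mass has weight $d-3$. The weight $d_i$ of $N_i$ is $d-2$ for $S$ and the angular momenta, and $d-3$ for the charges. The displacement
\begin{equation}
\delta N_i=d_iN_i\,,\qquad\delta\mu_i=(d-3-d_i)\,\mu_i
\end{equation}
is then tangent to the state space.

Suppose that all the products $\mu_iN_i$ are positive at a hidden threshold. Split the set $I$ into $I_+$, where $x^i=N_i$, and $I_-$, where $x^i=\mu_i$. Evaluating the relation $\sum_{i\in I}x^idp_i=0$ on the scaling displacement, we get
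\begin{equation}
\sum_{i\in I_+}(d-3-d_i)\,\mu_iN_i-\sum_{i\in I_-}d_i\,\mu_iN_i=0\,.
\end{equation}
The contributions of $I_+$ are non-positive and those of $I_-$ are negative, so $I_-$ is empty. But then every term in (\ref{exc2}) is positive, which is impossible.

We conclude that {\it the thresholds and the curvature singularities coincide wherever $TS$ and all the $\Omega_iJ_i$ and $\Phi_iQ_i$ are positive}. The argument uses neither the explicit solution nor the topology of the horizon. It covers the Kerr-Newman and Myers-Perry black holes and the singly spinning black ring.

\section{Kerr-AdS black holes}

A fixed cosmological constant breaks the scaling symmetry, and we must test condition (ii) directly. Consider the Kerr-AdS black hole \cite{glpp} in $d\geq4$ dimensions, with inverse AdS radius $\lambda\geq0$ and horizon radius $r$. Let $\nu\ge1$ of the rotation parameters $a_i$ be non-zero and independent, and set any others to zero. Then $n=\nu+1$ and $\epsilon\equiv d-1-2\nu\ge0$. We define
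\begin{equation}
f_i=\frac{r^2-a_i^2}{r^2+a_i^2}\,,\qquad
G_i=\frac{1+\lambda^2a_i^2}{\Xi_i}\,,\qquad
c=\frac{1-\lambda^2r^2}{1+\lambda^2r^2}\,,
\end{equation}
where $\Xi_i=1-\lambda^2a_i^2>0$. These satisfy $|f_i|<1$, $G_i\geq1$, $|c|\le1$ and
\begin{equation}
G_i\,(f_i+c)=1+cf_i>0\,.\label{ident}
\end{equation}
With $\omega_{d-2}$ the volume of the unit sphere, the thermodynamical quantities of \cite{gpp} take the form
\begin{align}
S&=\frac{\omega_{d-2}}4\,r^{\epsilon-1}\prod_i\frac{r^2+a_i^2}{\Xi_i}\,,&
T&=\frac{1+\lambda^2r^2}{4\pi r}\,\tau\,,\nonumber\\
J_i&=\frac{a_i(1+\lambda^2r^2)}{2\pi r\,\Xi_i}\,S\,,&
\Omega_i&=\frac{a_i(1+\lambda^2r^2)}{r^2+a_i^2}\,,
\end{align}
where $\tau=\sum_i(1+f_i)+\epsilon-1-c$. We consider non-extremal black holes, $\tau>0$, for which $TS$ and all $\Omega_iJ_i$ are positive.

The Jacobians are analytic on the connected domain $r>0$, $\Xi_i>0$. At $a_i=0$ and small $r$ the Hessian of $M$ is diagonal with non-zero entries, so none of them vanishes identically. Regular states are therefore dense.

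Let $\rho,\eta_i,\sigma,t,j_i,o_i$ be the logarithmic variations of $r,a_i,S,T,J_i,\Omega_i$ respectively. Using $\delta f_i=(1-f_i^2)(\rho-\eta_i)$ and $\delta c=-(1-c^2)\rho$, we find
\begin{align}
\sigma&=(\tau+c)\rho+\sum_i(G_i-f_i)\eta_i\,,\label{vs}\\
\tau t&=-c\tau\rho+\sum_i(1-f_i^2)(\rho-\eta_i)+(1-c^2)\rho\,,\label{vt}\\
j_i&=\sigma+G_i\eta_i-c\rho\,,\qquad o_i=f_i\eta_i-(f_i+c)\rho\,.\label{vj}
\end{align}
Eliminating $\eta_i$ from (\ref{vj}) with the help of (\ref{ident}) gives
\begin{equation}
f_i\,(j_i-\sigma)-G_i\,o_i=\rho\qquad\hbox{for every }i\,.\label{key}
\end{equation}
If $\sigma=j_i=o_i=0$ then $\rho=\eta_i=0$, so the state space is immersed.

Suppose that there is a hidden threshold. Under the first displacement in (\ref{exc1}) some variables, at most one from each pair, have logarithmic variation $1$. We call these variables scaled. All the others have variation $0$. By (\ref{exc2}), at least one extensive and at least one intensive variable is scaled. There are two cases.

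\head{The entropy is scaled:}

Here $\sigma=1$ and $t=0$, and some $\Omega_k$ is scaled. Then (\ref{key}) gives $\rho=-f_k-G_k<0$. A scaled $J_i$ would give $\rho=0$, so all $j_i$ vanish, and $G_i\eta_i=c\rho-1$. Equation (\ref{vs}) becomes
\begin{equation}
(1-c\rho)\Big(1+\sum_i\big(1-f_i/G_i\big)\Big)=\tau\rho<0\,.
\end{equation}
It follows that $c\rho>1$, and hence that all $\eta_i$ are positive. The right-hand side of (\ref{vt}) is then negative, which contradicts $t=0$.

\head{The entropy is fixed:}

Here $\sigma=0$, and some $J_k$ is scaled, so that $\rho=f_k$ and $|\rho|<1$. A scaled $\Omega_i$ would give $\rho=-G_i\le-1$. Thus all $o_i$ vanish, the scaled intensive variable is $T$, and $t=1$.

If $\rho=0$, then $\eta_i=j_i/G_i\geq0$ with $\eta_k>0$, and (\ref{vs}) gives $\sigma>0$. So $\rho\ne0$, and (\ref{key}) forces $j_i=1$ and $f_i=\rho$ for all $i$. By (\ref{vj}) and (\ref{ident}), we have $\eta_i=\rho+c>0$ and $(G_i-f_i)\eta_i=1-\rho^2$. Equation (\ref{vs}) reduces to
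\begin{equation}
\nu+(d-2-\nu)\rho=0\,.
\end{equation}
Since $d-2-\nu>0$, this implies $\rho<0$, and hence $c>0$. Finally, (\ref{vt}) reads
\begin{equation}
\tau(1+c\rho)=-\nu c\,(1-\rho^2)+(1-c^2)\rho\,.
\end{equation}
The left-hand side is positive and the right-hand side is negative, again a contradiction.

\medskip
We have shown that {\it for non-extremal Kerr-AdS black holes in any dimension, with any number of independent non-zero angular momenta, the thresholds of all the capacities are exactly the curvature singularities}.

\section{Hidden thresholds}

We now show that hidden thresholds exist. By section 3, we should look at a potential $V(x,y)$ for which $A=V_{xx}$ and $B=V_{yy}$ vanish together, while $m=V_{xy}\ne0$. Write $p=V_x$ and $q=V_y$. The Hessian of $V$ is non-degenerate there, and the metric to examine is
\begin{equation}
g=-A\,dx^2+B\,dy^2\,,\qquad\theta=\tfrac12\log|B/A|\,.\label{g2}
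\end{equation}
Because $A_{yy}=B_{xx}$, its Ricci scalar is \cite{bn}
\begin{equation}
R=\frac{A_y\Lambda_y-B_x\Lambda_x}{2AB}\,,\qquad\Lambda\equiv\log|AB|\,.\label{R2}
\end{equation}
We evaluate the right-hand side of (\ref{K}) for this metric, keeping $\kappa$ general so that further pairs can be added:
\begin{align}
K(x)&=-\frac1A\Big(\theta_x-\frac\kappa x\Big)\,,\qquad
K(y)=-\frac1B\Big(\theta_y+\frac\kappa y\Big)\,,\nonumber\\
K(p)&=mK(y)+\theta_x+\frac{\kappa A}{p}+\frac{\kappa m}{B}\Big(\frac1y-\frac mp\Big)\,,\nonumber\\
K(q)&=mK(x)+\theta_y-\frac{\kappa B}{q}-\frac{\kappa m}{A}\Big(\frac1x-\frac mq\Big)\,.
\end{align}
These four quantities are bounded if and only if
\begin{align}
\theta_x-\kappa/x&=O(A)\,,& q-mx&=O(A)\,,\nonumber\\
\theta_y+\kappa/y&=O(B)\,,& p-my&=O(B)\,.\label{cond}
\end{align}

\head{Any number of pairs:}

For $n\geq2$ and positive extensive variables, consider
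\begin{equation}
M=SQ+\frac{(S-Q)^3}{(S+Q)^{(n+2)/2}}+\frac12\sum_{a=3}^nN_a^2\label{counter}
\end{equation}
near the hypersurface $S=Q$, where all $2n$ variables are positive. If both or neither of the first two pairs are transformed, the potential metric is non-degenerate. Otherwise it is, up to sign, the direct product of (\ref{g2}) with a constant metric, where $(x,y)=(S,Q)$. The quantities $K(z)$ for the pairs $a\ge3$ are then bounded. So we need only check (\ref{cond}) and the boundedness of (\ref{R2}).

Put $u=x-y$, $v=x+y$ and $b=v^{-2\kappa}$. Then $A=s+t$ and $B=s-t$, with
\begin{equation}
s=6ub+u^3b''\,,\qquad t=6u^2b'\,.
\end{equation}
Both $A$ and $B$ have simple zeros at $u=0$, and $\theta=2\kappa u/v+O(u^3)$. At $u=0$ we also have $m=1$, $p=y$ and $q=x$. All of (\ref{cond}) follows. The numerator of (\ref{R2}) is
\begin{equation}
A_y\Lambda_y-B_x\Lambda_x=2(t_u-s_v)\Lambda_u+2(t_v-s_u)\Lambda_v\,,\label{num}
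\end{equation}
in which
\begin{align}
t_u-s_v&=6ub'+O(u^3)\,,&\Lambda_u&=2/u+O(u)\,,\nonumber\\
t_v-s_u&=-6b+O(u^2)\,,&\Lambda_v&=2b'/b+O(u^2)\,.
\end{align}
The leading terms cancel. The numerator is $O(u^2)$, and so $R$ is bounded.

Thus {\it in the system (\ref{counter}) the specific heat $T/M_{SS}$ changes sign through a simple pole at $S=Q$, while the Ricci scalars of all the potential and generalized Ruppeiner metrics remain bounded}. The conjecture fails for every $n\ge2$. The metrics used in \cite{bn,mm,mmf} and the new metric of \cite{ntg} belong to this family, so the general correspondences stated there also require an additional hypothesis.

\head{Two pairs:}

For analytic systems with $n=2$ we can describe all the counterexamples along curves. Let $\Gamma$ be an analytic arc of thresholds, near which each Jacobian is a power of a defining function of $\Gamma$ times a non-vanishing function. Every threshold curve has this form away from isolated points. We prove the following in appendix A.

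\medskip
\noindent{\it The arc $\Gamma$ is hidden if and only if, near each of its points, one of the four potentials is an analytic function of its natural variables of the form
\begin{equation}
V=V_0+m_0\,xy+\sqrt{|xy|}\;h(u)+O(u^{2k+2})\,,\qquad u=\log|x|\pm\log|y|-u_0\,.\label{class}
\end{equation}
Here $\Gamma$ is the curve $u=0$, the numbers $V_0$, $u_0$ and $m_0\ne0$ are constants, and $h$ has a zero of order exactly $k+2$ at $u=0$, with $k\ge1$.}
\medskip

A hidden curve is therefore a ray or a hyperbola in the $(x,y)$ plane, and every order $k$ occurs. A simple example is $M=H(SQ)$, at a zero of $H''$ where $H'\neq0$. Its free-energy metric is $-(SQ)^2H''\,d\log(SQ)\,d\log(S/Q)$. Each of $S$, $Q$, $T$ and $\Phi$ is a function of $SQ$ times a function of $S/Q$, so this metric and its four conformal partners are exactly flat.

\section{Conclusions}

The correspondence observed in \cite{llls} has its origin in the sum rules (\ref{s1}) and (\ref{s2}). Differences of the Ricci scalars of conformally related metrics contain the logarithmic derivative of the Hessian determinant. They therefore cannot all stay finite where just one of two conjugate Jacobians vanishes. Where both vanish, finiteness imposes the scaling condition (\ref{exc1}), (\ref{exc2}). This condition is never met by generic systems, by the asymptotically flat black holes of section 4, or by Kerr-AdS black holes. It is met by the systems of section 6, which disprove the unrestricted conjecture.

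Conformal factors from every pair are needed for a result of this generality. If $M=\sum_iM_i(N_i)$, all the potential metrics are flat, and $K(z)$ depends only on the pair containing $z$. A zero of $M_i''$ is then visible only in the metrics $g/N_i$ and $g/\mu_i$.

Our analysis assumes a smooth state space, so it does not address critical points with non-analytic equations of state. It also leaves out states, such as extremal black holes, at which a conformal factor is singular. For $n\geq3$ we have given necessary conditions and examples for hidden thresholds, but no normal form like (\ref{class}). We do not know whether any charged rotating black hole of gauged supergravity has a hidden threshold. Condition (ii) allows candidates to be tested using first derivatives alone.

\appendix
\section{Hidden threshold curves for two pairs}

Here we prove the classification (\ref{class}). Now $\kappa=1$, and all functions are analytic. We write $\zeta$ for a defining function of $\Gamma$.

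Suppose that $\Gamma$ is hidden. By section 3, near any of its points there is a potential $V(x,y)$ with $A=B=0$ and $m\ne0$ on $\Gamma$, and (\ref{cond}) holds. The gradient of $\theta$ is bounded, so $A$ and $B$ vanish to the same order $k\ge1$. Integrating the conditions on $\theta$ gives
\begin{equation}
\frac{y^2B}{x^2A}=C_0+O(\zeta^{k+1})\,,\label{ratio}
\end{equation}
with a constant $C_0\ne0$. Along $\Gamma$ we have $dp=m\,dy$, and (\ref{cond}) gives $p=my$ and $q=mx$. So $m$ is a constant $m_0$ on $\Gamma$. For a suitable constant $V_0$, the function $\varphi=V-V_0-m_0xy$ then vanishes on $\Gamma$ together with its first and second derivatives.

Write $\varphi=\zeta^l\varphi_0$, with $\varphi_0$ not identically zero on $\Gamma$. The leading terms of $A$ and $B$ are $l(l-1)\zeta^{l-2}\varphi_0$ times $\zeta_x^2$ and $\zeta_y^2$ respectively. Hence $l=k+2$, and $\varphi_0\ne0$ and $(y\zeta_y)^2=C_0(x\zeta_x)^2$ on $\Gamma$. It follows that $C_0=e^2$ for a real constant $e\neq0$ such that $\Gamma$ is the curve $u=0$, where
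\begin{equation}
u=\log|x|+e\log|y|-u_0\,,\qquad v=\log|x|-e\log|y|\,.
\end{equation}

Let $W=\sqrt{|xy|}$ and $\varphi=W\psi$. We have $W_u=w_+W$ and $W_v=w_-W$, with $w_\pm=\frac14(1\pm1/e)$. The identity $x^2\partial_x^2(W\psi)=W\big((x\partial_x)^2-\frac14\big)\psi$ and its analogue for $y$ give
\begin{equation}
x^2A=W(s+t)\,,\qquad y^2B=e^2W(s-t)\,,
\end{equation}
where now
\begin{equation}
s=\psi_{uu}+\psi_{vv}-(w_+^2+w_-^2)\psi\,,\qquad t=2\psi_{uv}-2w_+w_-\psi\,.\label{st}
\end{equation}
The function $s$ vanishes to order exactly $k$, and (\ref{ratio}) is equivalent to
\begin{equation}
t=O(u^{2k+1})\,.\label{tsmall}
\end{equation}

The calculation that led to (\ref{num}) turns (\ref{R2}) into
\begin{equation}
W^2(s^2-t^2)R=\big[(Wt)_u-(Ws)_v\big]\Lambda_u+\big[(Wt)_v-(Ws)_u\big]\Lambda_v\,.
\end{equation}
By (\ref{tsmall}), $\Lambda=2\log|s/W|+\hbox{const}+O(u^{2k+2})$. On substituting this, the terms linear in $w_\pm$ cancel up to $O(u^{2k})$, leaving
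\begin{equation}
W(s^2-t^2)R=2\,(t_u-2s_v)\,\frac{s_u}{s}+4w_+w_-\,s+O(u^{2k})\,.\label{Rfinal}
\end{equation}
Since $2k+1\ge k+2$, equations (\ref{st}) and (\ref{tsmall}) imply $\psi_{uv}=O(u^{k+2})$, and so $\psi_v=O(u^{k+3})$. Therefore $t_u-2s_v=-2w_+w_-\psi_u+O(u^{k+3})$. To leading order $\psi_u=us/(k+1)$ and $s_u/s=k/u$, so that
\begin{equation}
W(s^2-t^2)R=\frac{4w_+w_-}{k+1}\,s+O(u^{k+1})\,.
\end{equation}
Boundedness of $R$ requires $w_+w_-=0$, that is, $e=\pm1$. Then $t=2\psi_{uv}$, and (\ref{tsmall}) integrates to $\psi=h(u)+O(u^{2k+2})$. This is (\ref{class}).

Conversely, let $V$ have the form (\ref{class}). Then $w_+w_-=0$, both $A$ and $B$ vanish to order exactly $k$, and (\ref{tsmall}) holds. This gives (\ref{ratio}), and with it the two conditions on $\theta$ in (\ref{cond}). The other two conditions hold because $q-mx=\varphi_y-x\varphi_{xy}$ and $p-my=\varphi_x-y\varphi_{xy}$ are $O(u^k)$. By (\ref{Rfinal}), $R$ is bounded, and hence so are all four $R_z$. The remaining metrics are conformal to the Hessian of $V$, whose determinant on $\Gamma$ is $-m_0^2\neq0$. Thus $\Gamma$ is hidden.

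\end{document}
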